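\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\bbE}{\mathsf{E}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\Pe}{\mathrm{P}_{\mathrm{e},n}}
\newcommand{\rsp}{\mathrm{sp}}
\newcommand{\iid}{\mathrm{iid}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}
\title{Refined Asymptotics for Gaussian Codebooks\\ via the Best-Aligned Codeword}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou, Tan and Motani determined the dispersion of lossy compression of an arbitrary memoryless source with a spherical or an i.i.d.\ Gaussian codebook. We give a short proof of their theorem, including its $O(\log n)$ remainder. The proof follows the codeword that makes the smallest angle with the source sequence. The length of this codeword is independent of the angle, and its fluctuation affects the distortion only quadratically. One elementary inequality then gives achievability and the ensemble converse for both codebooks, with no strong large deviations estimate. The same inequality yields the moderate deviations constant, under the weaker condition on the rate that those authors conjectured to suffice. We also derive the excess-distortion exponents and show that the formula for the spherical codebook needs an additional lower-tail term.
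\end{abstract}

\begin{IEEEkeywords}
Rate-distortion, Gaussian codebook, Mismatched encoding, Ensemble tightness, Dispersion, Moderate deviations, Large deviations
\end{IEEEkeywords}

\section{Introduction}

A codebook designed for a Gaussian source can be used to compress any source of the same power. Lapidoth~\cite{lapidoth} showed that, for an ergodic source with second moment $\sigma^2$ and a distortion level $D<\sigma^2$, a random spherical codebook with minimum distance encoding requires the rate
\begin{equation}
R^*:=\frac12\log\frac{\sigma^2}{D}.
\end{equation}
For memoryless sources, Zhou, Tan and Motani~\cite{ztm} refined this result in the second-order, moderate deviations and large deviations regimes, for both spherical and i.i.d.\ Gaussian codebooks. Their main finding is that the two ensembles share the dispersion $\mathrm{Var}[X^2]/(4\sigma^4)$.

The proof in~\cite{ztm} estimates the exponentially small probability that one codeword lies within distortion $D$ of a given source sequence. This is done separately for each ensemble: by the cap bound of Kostina and Verd\'u~\cite{kv} and a density bound for the sphere, and by the Bahadur--Rao theorem for non-central $\chi^2$ variables in the i.i.d.\ case. The two resulting rate functions are then expanded and found to agree to the required order. In this paper we show that the dispersion can be obtained without this computation.

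\subsection{Main Contributions and Related Works}
\begin{enumerate}
\item We prove the second-order theorem of~\cite{ztm} by a single argument for both ensembles. The codeword closest in angle to the source is selected by directions alone, so its length is that of an ordinary codeword. By Pythagoras' theorem, a small error in that length costs only its square. The problem thus reduces to the tail of the source power (Lemma~\ref{lem:main}), and the only limit theorem needed is the normal approximation. Four moments suffice for the dispersion, and six give the $O(\log n)$ remainder of~\cite{ztm}.

\item We read off the moderate deviations constant from the same lemma. The excess rate $\xi_n\to0$ need only satisfy $\sqrt n\,\xi_n\to\infty$, whereas~\cite{ztm} assumes $\sqrt{n/\log n}\,\xi_n\to\infty$. Bai, Wu and Zhou~\cite{bwz} obtained achievability results under the weaker condition for successive refinement.

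\item We derive both excess-distortion exponents. For the spherical codebook, the formula of~\cite{ztm} is false for some sources with $D<\sigma^2/2$; we give a counterexample and prove the correct formula. For the i.i.d.\ codebook, our argument is that of~\cite{ztm} with Cram\'er's theorem in place of the Bahadur--Rao theorem.
\end{enumerate}

The geometric ingredients are classical. Cap estimates go back to Shannon~\cite{shannon}. The fact that the smallest angle in a rate-$R$ spherical code has sine close to $e^{-R}$ is due to Sakrison~\cite{sakrison} and Wyner~\cite{wyner}, and treating length and direction separately is the principle of shape-gain quantization~\cite{hz}. Closest to our method are Kipnis and Reeves~\cite{kr}, who use the smallest angle to compare spherical coding with additive Gaussian noise, and Pronzato and Zhigljavsky~\cite{pz}, who use a radial-angular decomposition to study the mean distortion of random quantizers. Our contribution is to follow the best-aligned codeword when the codeword lengths are random, and to observe that this loses nothing at second order. For the approach through distortion-ball probabilities, see also~\cite{dk,zm}.

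\subsection{Organization of the Rest of the Paper}
Section~\ref{sec:model} describes the problem and Section~\ref{sec:results} states the results. Section~\ref{sec:second} contains the whole proof of the main theorem. Sections~\ref{sec:md} and~\ref{sec:ld} treat moderate and large deviations, and the Appendix compares the two exponents.

\section{The Rate-Distortion Saddle-Point Problem}\label{sec:model}

\subsection{Notation}
Logarithms are natural, $\rmQ(x)$ is the probability that a standard normal variable exceeds $x$, and $d(x^n,y^n):=\frac1n\|x^n-y^n\|^2$. The \emph{power} of $x^n$ is $\frac1n\|x^n\|^2$. For an integrable random variable $T$, let
\begin{equation}
\Lambda^+_T(t):=\sup_{\theta\ge0}\big\{\theta t-\log\bbE[e^{\theta T}]\big\},\qquad
\Lambda^-_T(t):=\sup_{\theta\le0}\big\{\theta t-\log\bbE[e^{\theta T}]\big\}.
\end{equation}
We omit the subscript when $T=X^2$. Throughout, $n\ge2$.

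\subsection{System Model}
The source $X^n$ consists of i.i.d.\ copies of a real random variable $X$ with $\bbE[X^2]=\sigma^2<\infty$. Fix $0<D<\sigma^2$ and put $P:=\sigma^2-D$. The codewords $Y^n(1),\dots,Y^n(M)$ are i.i.d.\ and independent of the source. We consider two laws for them, indexed by $\dagger\in\{\rsp,\iid\}$.
\begin{itemize}
\item In the \emph{spherical codebook}, each codeword is uniform on the sphere of radius $\sqrt{nP}$ about the origin.
\item In the \emph{i.i.d.\ Gaussian codebook}, each codeword has independent $\mathcal N(0,P)$ entries.
\end{itemize}
The source is reproduced by a nearest codeword, so the ensemble excess-distortion probability is
\begin{equation}
\Pe(M):=\Pr\Big\{\min_{1\le i\le M}d(X^n,Y^n(i))>D\Big\}.
\end{equation}
We write $Z$ for the power of $X^n$ and $W$ for the power of a generic codeword. Thus $W=P$ for the spherical codebook. For the i.i.d.\ codebook, $W$ is an average of $n$ i.i.d.\ variables with mean $P$ and variance $2P^2$.

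\subsection{Definitions}
Let $M^*_\dagger(n,\varepsilon)$ be the least $M$ with $\Pe(M)\le\varepsilon$, or $\infty$ if there is none. The following quantities are those of~\cite{ztm}, with two misprints in the normalizations corrected.

\begin{definition}
For $\varepsilon\in[0,1)$, the second-order coding rate is
\begin{equation}
L^*_\dagger(\varepsilon):=\limsup_{n\to\infty}\frac{\log M^*_\dagger(n,\varepsilon)-nR^*}{\sqrt n}.
\end{equation}
\end{definition}

\begin{definition}\label{def:md}
Given $\xi_n\to0$ with $\sqrt n\,\xi_n\to\infty$, the moderate deviations constant is
\begin{equation}
\nu^*_\dagger:=\liminf_{n\to\infty}-\frac1{n\xi_n^2}\log\Pe\big(\lceil e^{n(R^*+\xi_n)}\rceil\big).
\end{equation}
\end{definition}

\begin{definition}
The excess-distortion exponent at rate $R$ is
\begin{equation}
E^*_\dagger(R):=\liminf_{n\to\infty}-\frac1n\log\Pe\big(\lceil e^{nR}\rceil\big).
\end{equation}
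\end{definition}

\section{Main Results}\label{sec:results}

\subsection{Second-Order Asymptotics}
When $\bbE[X^4]<\infty$, set
\begin{equation}
v:=\sqrt{\mathrm{Var}[X^2]},\qquad \rmV:=\frac{v^2}{4\sigma^4}.
\end{equation}

\begin{theorem}\label{thm:second}
Let $\bbE[X^4]<\infty$. For both codebooks and every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:second}
\log M^*_\dagger(n,\varepsilon)=nR^*+\sqrt{n\rmV}\,\rmQ^{-1}(\varepsilon)+o(\sqrt n).
\end{equation}
In particular, $L^*_\rsp(\varepsilon)=L^*_\iid(\varepsilon)=\sqrt{\rmV}\,\rmQ^{-1}(\varepsilon)$. If $\bbE[X^6]<\infty$, the remainder in~\eqref{eq:second} is $O(\log n)$. Finally, $L^*_\rsp(0)=L^*_\iid(0)=\infty$.
\end{theorem}

Theorem~\ref{thm:second} is proved in Section~\ref{sec:second}. It contains~\cite[Theorem~1]{ztm}, which assumes six moments. The source need not have a density, and $\rmV=0$ is allowed.

\subsection{Moderate Deviation Asymptotics}
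\begin{theorem}\label{thm:md}
If $\bbE[e^{\theta X^2}]<\infty$ for some $\theta>0$ and $\rmV>0$, then $\nu^*_\rsp=\nu^*_\iid=1/(2\rmV)$.
\end{theorem}

Theorem~\ref{thm:md} is proved in Section~\ref{sec:md}. It contains~\cite[Theorem~2]{ztm}, since Definition~\ref{def:md} admits every sequence $\xi_n$ allowed there.

\subsection{Large Deviation Asymptotics}
For $s\in(0,1)$ with $Ps^2\le D$, and for $z\ge0$, define
\begin{align}
r_\pm(s)&:=\sqrt{P(1-s^2)}\pm\sqrt{D-Ps^2},\\
R_\iid(z)&:=\max_{u\ge1}\Big\{\frac12\log u+\frac{u-1}{2P}\Big(\frac zu-D\Big)\Big\}.\label{eq:riid}
\end{align}
The objective in~\eqref{eq:riid} is concave in $u$. For $z$ in a neighbourhood of $[\sigma^2,\infty)$, its maximizer is $u=(P+\sqrt{P^2+4zD})/(2D)>1$, so $R_\iid$ is continuous and strictly increasing there. It is unbounded, and $z=\sigma^2$ gives $u=\sigma^2/D$ and $R_\iid(\sigma^2)=R^*$. For $R\ge R^*$ we may therefore define $\alpha_\iid\ge\sigma^2$ by $R_\iid(\alpha_\iid)=R$. We also put
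\begin{equation}
\alpha_\rsp:=r_+(e^{-R})^2,\qquad \beta:=r_-(e^{-R})^2 .
\end{equation}
At $R=R^*$ we have $r_+=P/\sigma+D/\sigma$, so $\alpha_\rsp=\sigma^2$; thereafter $\alpha_\rsp$ increases with $R$.

\begin{theorem}\label{thm:ld}
Both exponents vanish for $R\le R^*$. For $R\ge R^*$,
\begin{equation}
E^*_\iid(R)=\Lambda^+(\alpha_\iid),\qquad
E^*_\rsp(R)=\begin{cases}\Lambda^+(\alpha_\rsp),&D\ge\sigma^2/2,\\
\min\{\Lambda^+(\alpha_\rsp),\Lambda^-(\beta)\},&D<\sigma^2/2.\end{cases}
\end{equation}
\end{theorem}

Theorem~\ref{thm:ld} is proved in Section~\ref{sec:ld}. We make two remarks.

First, $\alpha_\iid$ and $\alpha_\rsp$ are the parameters of~\cite[Theorem~3]{ztm}. The variable $u$ in~\eqref{eq:riid} is $1+2s$ in the notation of that paper, and $z=\alpha_\rsp$ solves its equation $1-(z+P-D)^2/(4zP)=e^{-2R}$.

Second, the term $\Lambda^-(\beta)$ is absent from~\cite[Theorem~3]{ztm}, but it cannot be dropped. Let $\sigma^2=1$ and $D=1/4$, and let $X^2$ equal $5/4$ with probability $4/5$ and $0$ otherwise. At $R=\log4$ we have $\alpha_\rsp=(\sqrt{45}+\sqrt{13})^2/64>5/4$, so $\Lambda^+(\alpha_\rsp)=\infty$. However, the zero sequence is at distortion $3/4>D$ from every spherical codeword, so $\Pe(M)\ge5^{-n}$ for all $M$. The argument in~\cite{ztm} bounds a lower tail of $Z-\sigma^2$ by the corresponding upper tail, which is not valid for general sources.

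The comparison of the two ensembles in~\cite[Lemma~4]{ztm} holds in the following form, proved in the Appendix.

\begin{lemma}\label{lem:compare}
For $R>R^*$ we have $E^*_\iid(R)\ge E^*_\rsp(R)$, with strict inequality whenever $0<E^*_\rsp(R)<\infty$.
\end{lemma}

Some such proviso is necessary: both exponents are zero if $X^2$ has no exponential moment, and both are infinite if $X^2$ is constant.

\section{Proof of Second-Order Asymptotics (Theorem~\ref{thm:second})}\label{sec:second}

\subsection{Preliminaries for Both Codebooks}
Let $W_i$ be the power of $Y^n(i)$, and let $C_i$ be the cosine of its angle with $X^n$ (with a fixed unit vector if $X^n=0$). Put $C:=\max_iC_i$, and let $J$ be the first index attaining the maximum. In both ensembles, the direction of a codeword is uniform and independent of its length. Hence the $C_i$ are i.i.d.\ and independent of $(Z,W_1,\dots,W_M)$. In particular,
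\begin{equation}\label{eq:indep}
C\text{ is independent of }Z,\qquad\text{and}\qquad W_J\text{ has the same law as }W .
\end{equation}
For $s\in(0,1)$ we always write $c:=\sqrt{1-s^2}$. Completing the square in $d(X^n,Y^n(i))=Z+W_i-2C_i\sqrt{ZW_i}$ gives
\begin{equation}\label{eq:pyth}
d(X^n,Y^n(i))=s^2Z+\big(\sqrt{W_i}-c\sqrt Z\big)^2+2(c-C_i)\sqrt{ZW_i}.
\end{equation}

The first lemma is a form of the classical cap estimate.

\begin{lemma}\label{lem:angle}
Let $s\in(0,1)$ and $\mu:=Ms^{n-1}$. Then $e^{-\mu}\le\Pr\{C<c\}\le e^{-\mu/(\pi n)}$.
\end{lemma}

\begin{proof}
The angle $\arccos C_1$ has density $\sin^{n-2}t/(2I)$ on $[0,\pi]$, where $I:=\int_0^{\pi/2}\sin^{n-2}t\,\mathrm dt\le\pi/2$. The substitution $\sin t=sy$ gives
\begin{equation}
q:=\Pr\{C_1\ge c\}=\frac{s^{n-1}}{2I}\int_0^1\frac{y^{n-2}}{\sqrt{1-s^2y^2}}\,\mathrm dy .
\end{equation}
The integral increases with $s$, from $1/(n-1)$ at $s=0$ to $I$ at $s=1$. Thus $s^{n-1}/(\pi n)\le q\le s^{n-1}/2$. Now use $\Pr\{C<c\}=(1-q)^M$ and $e^{-2q}\le1-q\le e^{-q}$ for $q\le1/2$.
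\end{proof}

The second lemma reduces the coding problem to the tail of $Z$. Define
\begin{equation}
K:=\frac{48\sigma^2}{PD},\qquad \tau(\delta):=\Pr\{|Z-\sigma^2|>\delta\}+\Pr\{|W-P|>\delta\}.
\end{equation}

\begin{lemma}\label{lem:main}
Let $|a-\sigma^2|\le\delta\le P/2$ and $\mu:=M(D/a)^{(n-1)/2}$. For both codebooks,
\begin{equation}\label{eq:main}
e^{-\mu}\Pr\{Z>a\}\le\Pe(M)\le\Pr\{Z>a-K\delta^2\}+\tau(\delta)+e^{-\mu/(\pi n)}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $D<a\le3\sigma^2/2$, and take $s^2=D/a$. If $C<c$ and $Z>a$, then by~\eqref{eq:pyth} every codeword has distortion at least $s^2Z>D$. The lower bound follows from~\eqref{eq:indep} and Lemma~\ref{lem:angle}.

By the same two facts, the right side of~\eqref{eq:main} bounds the probability that one of the conditions
\begin{equation}
Z\le a-K\delta^2,\qquad |Z-\sigma^2|\le\delta,\qquad |W_J-P|\le\delta,\qquad C\ge c
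\end{equation}
fails. Suppose that all four hold. Then $W_J\ge P/2$, and
\begin{equation}
W_J-c^2Z=(W_J-P)-(Z-\sigma^2)+s^2(Z-a)
\end{equation}
is at most $4\delta$ in absolute value. Therefore
\begin{equation}
\big(\sqrt{W_J}-c\sqrt Z\big)^2\le\frac{(W_J-c^2Z)^2}{W_J}\le\frac{32\delta^2}{P}\le s^2K\delta^2 .
\end{equation}
By~\eqref{eq:pyth}, codeword $J$ has distortion at most $s^2(Z+K\delta^2)\le s^2a=D$.
\end{proof}

\subsection{Normal Approximation}
Let $S$ be the average of $n$ i.i.d.\ variables with mean $m$ and variance $\rho^2\in(0,\infty)$. We use the fact that
\[
\sup_x\big|\Pr\{\sqrt n(S-m)>\rho x\}-\rmQ(x)\big|
\]
tends to zero (the central limit theorem), and is $O(n^{-1/2})$ if the third absolute moment is finite (the Berry--Esseen theorem)~\cite[Ch.~XVI]{feller}.

Fix $\varepsilon\in(0,1)$ and put $b:=\sigma^2+v\,\rmQ^{-1}(\varepsilon)/\sqrt n$. We choose $\delta$ and $h$, depending on $n$, so that for all large $n$
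\begin{gather}
K\delta^2\le h,\qquad |b-\sigma^2|+2h\le\delta\le P/2,\label{eq:c1}\\
\Pr\{Z>b+h\}+\tau(\delta)+\frac1n\le\varepsilon<\Pr\{Z>b-h\}-\frac1n .\label{eq:c2}
\end{gather}
Condition~\eqref{eq:c1} is immediate for both choices below. If $v=0$, then $Z=b$ and~\eqref{eq:c2} requires only $\tau(\delta)\to0$, which will be the case. So we assume $v>0$ when estimating $\Pr\{Z>b\pm h\}$.
\begin{itemize}
\item If $\bbE[X^6]<\infty$, take $\delta=(v+2P)\sqrt{(\log n)/n}$ and $h=K\delta^2$. The Berry--Esseen theorem gives $\tau(\delta)\le4\rmQ(\sqrt{\log n})+O(n^{-1/2})=O(n^{-1/2})$ and
\[
\Pr\{Z>b\pm h\}=\rmQ\big(\rmQ^{-1}(\varepsilon)\pm\sqrt n\,h/v\big)+O(n^{-1/2})=\varepsilon\mp\Theta\big(n^{-1/2}\log n\big).
\]
\item If only $\bbE[X^4]<\infty$ is assumed, take $\delta=n^{-1/3}$ and $h=\eta/\sqrt n$ for a fixed $\eta>0$. Then $\tau(\delta)\to0$ by Chebyshev's inequality, and $\Pr\{Z>b\pm h\}\to\rmQ(\rmQ^{-1}(\varepsilon)\pm\eta/v)$.
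\end{itemize}
In each case~\eqref{eq:c2} follows.

\subsection{Achievability and Ensemble Converse}
Apply Lemma~\ref{lem:main} with $a=b+2h$ and $M=\lceil\pi n^2(a/D)^{(n-1)/2}\rceil$. The last term of~\eqref{eq:main} is at most $e^{-n}\le1/n$, so~\eqref{eq:c1} and~\eqref{eq:c2} give $\Pe(M)\le\varepsilon$.

Next apply it with $a=b-h$ and any $M\le\frac1n(a/D)^{(n-1)/2}$. Then $e^{-\mu}\ge1-1/n$, so~\eqref{eq:c2} gives $\Pe(M)>\varepsilon$.

Together these two bounds show that
\begin{equation}
\log M^*_\dagger(n,\varepsilon)=\frac{n-1}2\log\frac bD+O(nh+\log n)
=nR^*+\sqrt{n\rmV}\,\rmQ^{-1}(\varepsilon)+O(nh+\log n),
\end{equation}
with implied constants that do not depend on $\eta$. With six moments, $nh=O(\log n)$. With four, $nh=\eta\sqrt n$ and $\eta>0$ is arbitrary.

Finally, take $a=\sigma^2-P/2$ and $\delta=P/2$. Since $\bbE[Z]>a$, the lower bound in~\eqref{eq:main} is positive for every $M$. Hence $M^*_\dagger(n,0)=\infty$, and Theorem~\ref{thm:second} is proved.\hfill$\square$

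\section{Proof of Moderate Deviation Asymptotics (Theorem~\ref{thm:md})}\label{sec:md}

\subsection{Preliminaries}
We use the moderate deviations theorem~\cite[Theorem~3.7.1]{dz} in the following form. Let $S$ be the average of $n$ i.i.d.\ variables with mean $m$, variance $\rho^2>0$ and a moment generating function finite near zero. If $\xi_n$ is as in Definition~\ref{def:md} and $x_n/\xi_n\to x>0$, then for either sign
\begin{equation}\label{eq:mdp}
-\frac1{n\xi_n^2}\log\Pr\{\pm(S-m)>x_n\}\to\frac{x^2}{2\rho^2}.
\end{equation}

\subsection{Achievability and Ensemble Converse}
Let $M=\lceil e^{n(R^*+\xi_n)}\rceil$ and fix $t\in(0,2)$. Apply Lemma~\ref{lem:main} with $a=\sigma^2(1+2t\xi_n)$ and $\delta=A\xi_n$. By~\eqref{eq:mdp}, we can fix $A\ge4\sigma^2$ so large that $\tau(\delta)\le\exp\{-n\xi_n^2/(2\rmV)\}$ for all large $n$. Since $K\delta^2=o(\xi_n)$, \eqref{eq:mdp} also shows that both $\Pr\{Z>a\}$ and $\Pr\{Z>a-K\delta^2\}$ are of the form
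\begin{equation}
\exp\Big\{-n\xi_n^2\Big(\frac{t^2}{2\rmV}+o(1)\Big)\Big\}.
\end{equation}
Moreover, $\log\mu=(1-t+o(1))\,n\xi_n$, and $n\xi_n\ge\sqrt n$ for large $n$.

If $t<1$, then eventually $e^{-\mu/(\pi n)}\le e^{-n}$, and the upper bound in~\eqref{eq:main} gives $\nu^*_\dagger\ge t^2/(2\rmV)$. If $t>1$, then $\mu\to0$, and the lower bound gives $\nu^*_\dagger\le t^2/(2\rmV)$. Let $t\to1$ from each side.\hfill$\square$

\section{Proof of Large Deviation Asymptotics (Theorem~\ref{thm:ld})}\label{sec:ld}

\subsection{Preliminaries}
We use Cram\'er's theorem for closed half-lines~\cite[Theorem~2.2.3, Lemma~2.2.5 and Corollary~2.2.19]{dz}. If $S$ is the average of $n$ i.i.d.\ copies of an integrable variable $T$, then for every real $t$
\begin{equation}\label{eq:cramer}
\Pr\{S\ge t\}\le e^{-n\Lambda_T^+(t)}\qquad\text{and}\qquad-\frac1n\log\Pr\{S\ge t\}\to\Lambda_T^+(t)\in[0,\infty].
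\end{equation}
The same holds for $\Pr\{S\le t\}$ with $\Lambda_T^-$. As suprema of affine functions, $\Lambda^\pm_T$ are convex and lower semicontinuous.

It suffices to treat $R\ge R^*$. Indeed, at $R=R^*$ both formulas give $\Lambda^+(\sigma^2)=0$, and $\Pe(M)$ is non-increasing in $M$. Below, $M=\lceil e^{nR}\rceil\le2e^{nR}$.

\subsection{Proof for the Spherical Codebook}
Here $W_i=P$. Since $r_+(s)+r_-(s)=2c\sqrt P$ and $r_+(s)r_-(s)=P-D$, identity~\eqref{eq:pyth} becomes
\begin{equation}\label{eq:roots}
d(X^n,Y^n(i))-D=\big(\sqrt Z-r_+(s)\big)\big(\sqrt Z-r_-(s)\big)+2(c-C_i)\sqrt{ZP}.
\end{equation}
Note that $r_-(s)>0$ if and only if $P>D$, that is, $D<\sigma^2/2$.

\emph{Achievability.} Take $s$ slightly larger than $e^{-R}$, which is allowed because $Pe^{-2R}\le PD/\sigma^2<D$. By~\eqref{eq:roots} and Lemma~\ref{lem:angle},
\begin{equation}
\Pe(M)\le\Pr\{\sqrt Z>r_+(s)\}+\Pr\{\sqrt Z<r_-(s)\}+e^{-Ms^{n-1}/(\pi n)}.
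\end{equation}
The last term decays doubly exponentially, and the middle term vanishes if $D\ge\sigma^2/2$. Apply~\eqref{eq:cramer}, let $s\downarrow e^{-R}$, and use lower semicontinuity.

\emph{Ensemble converse.} Take $s=e^{-R}$, so that $\mu\le2e^R$. Let $\mathcal B$ be the event $\{Z\ge\alpha_\rsp\}$ if $D\ge\sigma^2/2$, and $\{Z\ge\alpha_\rsp\}\cup\{Z\le\beta\}$ otherwise. On $\mathcal B\cap\{C<c\}$, the right side of~\eqref{eq:roots} is positive for every $i$. This is clear if $Z>0$. The case $Z=0$ arises only when $D<\sigma^2/2$, and then the right side equals $P-D>0$. By~\eqref{eq:indep} and Lemma~\ref{lem:angle},
\begin{equation}
\Pe(M)\ge\exp\{-2e^R\}\Pr\{\mathcal B\},
\end{equation}
and~\eqref{eq:cramer} gives the matching bound.

\subsection{Proof for the I.I.D.\ Gaussian Codebook}
By rotation invariance, $\Pr\{d(x^n,Y^n)\le D\}$ is a function $p(z)$ of the power $z$ of $x^n$, and
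\begin{equation}
\Pe(M)=\bbE\big[(1-p(Z))^M\big].
\end{equation}
The function $p$ is non-increasing. To see this, take $x^n=(\sqrt{nz},0,\dots,0)$ and condition on $Y_2,\dots,Y_n$: the event then asks a centred Gaussian to lie in an interval of fixed length centred at $\sqrt{nz}$.

Taking instead $x^n=(\sqrt z,\dots,\sqrt z)$ shows that $p(z)$ is the probability that an average of $n$ copies of $T=(Y_1-\sqrt z)^2$ is at most $D$. For $\theta=-(u-1)/(2P)$ with $u\ge1$, a Gaussian integral gives $\log\bbE[e^{\theta T}]=-\frac12\log u+\theta z/u$. Thus $\Lambda^-_T(D)=R_\iid(z)$, and by Cram\'er's theorem
\begin{equation}
p(z)\le e^{-nR_\iid(z)},\qquad p(z)=e^{-nR_\iid(z)+o(n)} .
\end{equation}

\emph{Achievability.} For $a$ slightly below $\alpha_\iid$ we have $R_\iid(a)<R$, so the last term in
\begin{equation}
\Pe(M)\le\Pr\{Z>a\}+e^{-Mp(a)}
\end{equation}
decays doubly exponentially. Apply~\eqref{eq:cramer}, let $a\uparrow\alpha_\iid$, and use lower semicontinuity.

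\emph{Ensemble converse.} Since $p(\alpha_\iid)\le e^{-nR}$, for large $n$ we have
\begin{equation}
\Pe(M)\ge(1-e^{-nR})^M\Pr\{Z\ge\alpha_\iid\}\ge e^{-4}\Pr\{Z\ge\alpha_\iid\}.
\end{equation}
One more application of~\eqref{eq:cramer} completes the proof.\hfill$\square$

\appendix[Proof of Lemma~\ref{lem:compare}]
Put $s=e^{-R}$ and $r=\sqrt{\alpha_\rsp/P}$, so that $D/P=s^2+(r-c)^2$. At $z=\alpha_\rsp$, the objective in~\eqref{eq:riid} equals
\begin{equation}
R-\frac12\big[us^2-1-\log(us^2)\big]-\frac{\big(r-u(r-c)\big)^2}{2u}.
\end{equation}
Both subtracted terms are non-negative. They vanish together only if $u=s^{-2}$ and $r=1/c$. This forces $D/P=s^2/c^2$, that is, $R=R^*$. For $R>R^*$ we therefore have $R_\iid(\alpha_\rsp)<R$, and so $\alpha_\iid>\alpha_\rsp>\sigma^2$.

The function $\Lambda^+$ is convex and non-decreasing, and it vanishes at $\sigma^2$. Hence
\[
E^*_\iid(R)=\Lambda^+(\alpha_\iid)\ge\Lambda^+(\alpha_\rsp)\ge E^*_\rsp(R).
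\]
Suppose that $0<E^*_\rsp(R)<\infty$. If $\Lambda^+(\alpha_\rsp)$ is finite, the first inequality is strict by convexity. Otherwise the second is strict.\hfill$\square$

\end{document}
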